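\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Intersection numbers of polygon spaces from one section]
{Intersection numbers of polygon spaces\\ from one section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the explicit formula and the recursion of Agapito and
Godinho for the intersection numbers of the space $\M(\alpha_1,\ldots,\alpha_m)$
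of polygons in $\R^3$. A top monomial in the Chern classes of the edges is the
Euler class of a sum of line bundles. This bundle has an explicit section whose
zeros are triangles, and the sign of each zero is read off from the signature of a
diagonal Hermitian form. The argument needs no induction on $m$ and no formula for
the dual of an individual Chern class. The recursion and the formula of Takakura
and Konno follow by regrouping terms.
\end{abstract}

\maketitle

\section{Introduction}

For positive numbers $\alpha=(\alpha_1,\ldots,\alpha_m)$, $m\geq 3$, the polygon
space $\M(\alpha)$ parametrizes the $m$-gons in $\R^3$ with these edge lengths, up
to orientation-preserving isometry. One calls $\alpha$ \emph{generic} if no sum
$\pm\alpha_1\pm\cdots\pm\alpha_m$ vanishes. In that case $\M(\alpha)$ is a closed
symplectic manifold of dimension $2(m-3)$ \cite{Kl,KM}, and the planes normal to
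the $i$-th edge form a complex line bundle over it, with first Chern class $c_i$.
Hausmann and Knutson \cite{HK} showed that these classes generate the cohomology
ring over $\Z[\frac12]$. Their intersection numbers were found by Kamiyama and
Tezuka \cite{KT} for equilateral polygons. For arbitrary generic lengths they were
found by Takakura \cite{T}, through the commutation of quantization and reduction,
and by Konno \cite{Ko}, through algebraic geometry. The equivalent volume formula
also follows from equivariant localization, as shown by Mandini \cite{M}.

The purpose of this note is to give a simple proof of the two main theorems of
Agapito and Godinho \cite[Theorems 1.1 and 1.2]{AG}. The first is a recursion in
the number of edges (cf.\ Section~\ref{se:recursion}).

\begin{Theorem}[Agapito--Godinho]\label{thm:recursion}
Let $\alpha$ be generic with $\alpha_{m-1}\neq\alpha_m$. Put
$\sigma:=\sgn(\alpha_{m-1}-\alpha_m)$ and
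$\alpha^\pm:=(\alpha_1,\ldots,\alpha_{m-2},|\alpha_{m-1}\pm\alpha_m|)$, and write
$c_i^\pm$ for the Chern classes on $\M(\alpha^\pm)$. If $k_1,\ldots,k_m\geq0$ are
integers with sum $m-3$ and $k_m\geq1$, then, with $K:=k_{m-1}+k_m-1$,
\begin{align*}
\int_{\M(\alpha)}c_1^{k_1}\cdots c_m^{k_m}
={}&\int_{\M(\alpha^+)}(c_1^+)^{k_1}\cdots(c_{m-2}^+)^{k_{m-2}}(c_{m-1}^+)^{K}\\
&+(-1)^{k_m-1}\sigma^{k_{m-1}+k_m}
\int_{\M(\alpha^-)}(c_1^-)^{k_1}\cdots(c_{m-2}^-)^{k_{m-2}}(c_{m-1}^-)^{K}.
\end{align*}
\end{Theorem}

The second is a closed formula (cf.\ Section~\ref{se:explicit}). Let
$I:=\{3,\ldots,m\}$. We encode a subset $J\subset I$ by the signs $\eps_i:=1$ for
$i\in J$ and $\eps_i:=-1$ for $i\in I\setminus J$, and we set
$\ell_J:=\sum_{i\in I}\eps_i\alpha_i$. The set $J$ is \emph{triangular} if
$\ell_J>0$ and the lengths $\alpha_1,\alpha_2,\ell_J$ satisfy the triangle
inequalities. For generic $\alpha$ this is equivalent to
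$$
|\alpha_1-\alpha_2|<\ell_J<\alpha_1+\alpha_2 .
$$
The family of triangular sets is denoted by $\T(\alpha)$.

\begin{Theorem}[Agapito--Godinho]\label{thm:explicit}
Let $\alpha$ be generic and let $k_3,\ldots,k_m\geq0$ be integers with sum $m-3$.
Then
\begin{equation}\label{eq:main}
\int_{\M(\alpha)}c_3^{k_3}\cdots c_m^{k_m}
=\sum_{J\in\T(\alpha)}\ \prod_{i\in I}\eps_i^{\,k_i+1}
=\sum_{J\in\T(\alpha)}(-1)^{\left(\sum_{i\in I\setminus J}k_i\right)+m-|J|}.
\end{equation}
\end{Theorem}

The two sums agree term by term, since $|I\setminus J|=m-2-|J|$. A monomial of
degree $m-3$ in $c_1,\ldots,c_m$ omits at least three of the classes, so after
renumbering the edges \eqref{eq:main} gives every intersection number. The
statement in \cite{AG} is the case in which the nonzero exponents come last.

Agapito and Godinho, adapting an argument of Weitsman \cite{W}, represent a Chern
class by the two loci on which a pair of edges is parallel. They find the
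multiplicities of these loci using the Duistermaat--Heckman theorem and toric
geometry, restrict the Chern classes to them to get Theorem~\ref{thm:recursion},
and prove Theorem~\ref{thm:explicit} by induction. The work closest to ours is that
of Nekrasov, Panina and Zhukova \cite{NPZ} (see also \cite{NP}), who interpret the
intersection numbers as signed counts of triangles. They establish multiplication
rules for oriented loci of polygons with parallel edges, compute $c_i$ in terms of
these loci by reduction to quadrilaterals, and then expand a monomial using
representatives prescribed by a directed graph.

From these papers we take the sections that compare the directions of two edges,
the idea of choosing the pairs along a graph, and the triangles. Our contribution
is to treat the sections as a single section of a bundle of rank $m-3$, and to
compute its signs directly (Proposition~\ref{prop:sign}). Its derivative at a
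triangle is complex linear in the obvious coordinates, so one only has to compare
orientations, which Sylvester's law of inertia does. Thus the intermediate loci,
with their orientations, multiplicities and product rules, never appear, and
the lengths need not be perturbed. Beyond the definitions, recalled in
Sections~\ref{se:setting} and \ref{se:bundles}, the only geometric fact used is
that an Euler number counts the zeros of a transverse section.

The zeros and their signs are found in Section~\ref{se:cycle}, and the two theorems
are deduced in Sections~\ref{se:explicit} and \ref{se:recursion}.
Section~\ref{se:examples} contains examples, and in Section~\ref{se:other} we
recover the formula of Takakura and Konno.

\section{Setting}\label{se:setting}

From now on $\alpha$ is generic. Describing a polygon by the unit vectors $u_i$
along its edges, we have
$$
\M(\alpha):=Z/SO(3),\qquad
Z:=\Bigl\{u\in(S^2)^m \Bigm| \sum_{i=1}^m\alpha_iu_i=0\Bigr\}.
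$$
For $u\in Z$ the vectors $u_i$ do not all lie on one line. Hence $SO(3)$ acts
freely on $Z$, and the planes $u_i^\perp$ span $\R^3$, so that $Z$ is a manifold
with
$$
T_uZ=\Bigl\{\xi\in(\R^3)^m\Bigm| \xi_i\perp u_i,\ \sum_{i=1}^m\alpha_i\xi_i=0\Bigr\}.
$$
The quotient $\M(\alpha)$ is a closed, possibly empty, manifold of dimension
$2(m-3)$. Its symplectic form $\omega$ is defined by reduction: if
$\pi\colon Z\to\M(\alpha)$ is the projection, then
\begin{equation}\label{eq:omega}
(\pi^*\omega)_u(\xi,\xi')=\sum_{i=1}^m\alpha_i\,\langle u_i,\xi_i\times\xi_i'\rangle .
\end{equation}
We orient $\M(\alpha)$ by $\omega^{m-3}$. We write $e_3:=(0,0,1)$ and identify the
horizontal plane $e_3^\perp$ with $\C$ as usual, so that
$\langle e_3,z\times w\rangle=\im(\bar zw)$.

\section{Line bundles over polygon spaces}\label{se:bundles}

For $1\leq i\leq m$ let
$$
L_i:=\{(u,x)\in Z\times\R^3\mid x\perp u_i\}/SO(3),
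$$
with the complex structure $x\mapsto u_i\times x$, and let $c_i:=c_1(L_i)$. A
section of $L_i$ is the same as an $SO(3)$-equivariant map $Z\to\R^3$ whose value
at $u$ is orthogonal to $u_i$. If $u_i=\pm e_3$, then the fiber $u_i^\perp$ is the
plane $\C$, with $\pm$ its usual orientation. Renumbering the edges preserves
$\omega$ and permutes the bundles $L_i$ accordingly.

\begin{Remark}
In \cite{AG}, $c_i$ is the Chern class of the circle bundle
$V_i:=\{u\in Z\mid u_i=e_3\}$. This is the class above: rotating $u_i$ to $e_3$
identifies $L_i$ with $(V_i\times\C)/S^1$, where $S^1$ acts on both factors by
rotation about $e_3$. Our sign convention is the one used there, for which
$\int_{\M(1,1,1,\delta)}c_4=+2$ when $0<\delta<1$.
\end{Remark}

We will use the following standard fact \cite[\S\S11--12]{BT}. Let $E$ be a sum of
$n$ complex line bundles over a closed oriented $2n$-manifold $X$, and let $s$ be a
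section of $E$ whose derivative $D_xs\colon T_xX\to E_x$ is invertible at each zero
$x$. Then the product of the first Chern classes of the summands is the Euler class
of $E$, and its integral over $X$ is the number of zeros of $s$, each counted with
the sign $+1$ or $-1$ according to whether $D_xs$ preserves or reverses
orientation.

\section{A dual zero-cycle}\label{se:cycle}

Let $m\geq4$ and let $p\colon\{3,\ldots,m-1\}\to I$ be any map with $p(j)>j$ for all
$j$. Iterating $p$ leads from every index to $m$. Projecting $u_j$ to the plane
normal to $u_{p(j)}$ gives a section $s=(s_3,\ldots,s_{m-1})$ of the bundle
$$
E:=L_{p(3)}\oplus\cdots\oplus L_{p(m-1)},\qquad
s_j(u):=u_j-\langle u_j,u_{p(j)}\rangle\,u_{p(j)} .
$$

\begin{Proposition}\label{prop:zeros}
The section $s$ has exactly one zero $x_J$ for each $J\in\T(\alpha)$, and no other
zeros. The point $x_J$ is represented by a polygon with $u_i=\eps_ie_3$ for all
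$i\in I$.
\end{Proposition}

\begin{proof}
We have $s(u)=0$ exactly when $u_j=\pm u_{p(j)}$ for all $j$, that is, when
$u_3,\ldots,u_m$ lie on one line. In that case $\sum_{i\in I}\alpha_iu_i\neq0$,
since otherwise $\alpha_1=\alpha_2$ and a signed sum of all the $\alpha_i$ would
vanish. Rotate this vector so that it is a positive multiple of $e_3$. Then
$u_i=\eps_ie_3$ for a uniquely determined $J\subset I$ with $\ell_J>0$, and the
closing condition reads $\alpha_1u_1+\alpha_2u_2+\ell_Je_3=0$. This equation has a
solution exactly when $J$ is triangular, and the solution is unique up to rotation
about $e_3$.
\end{proof}

\begin{Proposition}\label{prop:sign}
The derivative of $s$ at $x_J$ is invertible, and its sign is
$$
\prod_{i\in I}\eps_i\cdot\prod_{j=3}^{m-1}\eps_{p(j)} .
$$
\end{Proposition}

\begin{proof}
Represent $x_J$ by $u$ as in Proposition~\ref{prop:zeros}. On $\C^I$ consider the
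Hermitian form $h$ and the hyperplane $H$ given by
$$
h(z,w):=\sum_{i\in I}\eps_i\alpha_i\,\bar z_iw_i,\qquad
H:=\{z\in\C^I\mid h(\one,z)=0\},
$$
where $\one:=(1,\ldots,1)$. Since $h(\one,\one)=\ell_J>0$, we have an
$h$-orthogonal decomposition $\C^I=\C\one\oplus H$. For $z\in H$ the vector
$(0,0,\eps_3z_3,\ldots,\eps_mz_m)$ lies in $T_uZ$. Let
$\phi(z)\in T_{x_J}\M(\alpha)$ be its image under $d\pi$.

The function $\langle u_j,u_{p(j)}\rangle$ takes the extreme value
$\eps_j\eps_{p(j)}$ at $u$, so its derivative there vanishes. Therefore
$$
Ds_j(\phi(z))=\eps_jz_j-\eps_j\eps_{p(j)}\cdot\eps_{p(j)}z_{p(j)}
=\eps_j\,(z_j-z_{p(j)}).
$$
Thus $Ds\circ\phi\colon H\to\C^{m-3}$ is complex linear. It is injective, because a
vector in its kernel has all coordinates equal and $\C\one\cap H=0$. All three
spaces $H$, $T_{x_J}\M(\alpha)$ and $E_{x_J}=\C^{m-3}$ have real dimension
$2(m-3)$. Hence $\phi$ and $Ds$ are isomorphisms, and $Ds\circ\phi$ preserves the
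standard orientations of the complex vector spaces $H$ and $\C^{m-3}$. It remains
to compare these orientations with those of $\M(\alpha)$ and $E$.

By \eqref{eq:omega} we have $\phi^*\omega=\im h|_H$. The form $h$ is nondegenerate
on $\C^I$, has $|I\setminus J|$ negative squares, and is positive on $\C\one$. By
Sylvester's law of inertia, $h|_H$ is nondegenerate and also has $|I\setminus J|$
negative squares. In complex coordinates $a_\nu+\sqrt{-1}\,b_\nu$ on $H$ that
diagonalize it, $\phi^*\omega=\sum_\nu\pm\,da_\nu\wedge db_\nu$ with
$|I\setminus J|$ minus signs. So $\phi$ multiplies orientation by
$(-1)^{|I\setminus J|}=\prod_{i\in I}\eps_i$.

Finally, the fiber of $L_{p(j)}$ is $\C$ with $\eps_{p(j)}$ times its usual
orientation. So the orientation of $E_{x_J}$ is $\prod_j\eps_{p(j)}$ times that of
$\C^{m-3}$.
\end{proof}

\begin{Remark}
Up to sign, $h|_H$ is the Hessian at $x_J$ of the length of the diagonal
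$\sum_{i\in I}\alpha_iu_i$. Its signature is familiar from the Morse theory of
linkages and from the computation of the Betti numbers of $\M(\alpha)$; see
Hausmann \cite{H} and Klyachko \cite{Kl}.
\end{Remark}

\section{The explicit formula}\label{se:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $m=3$ both sides of \eqref{eq:main} are $1$ if there is a triangle with sides
$\alpha_1,\alpha_2,\alpha_3$, and $0$ otherwise. Let $m\geq4$. Both sides are
unchanged by a permutation of the pairs $(\alpha_i,k_i)$, $i\in I$, so we may assume
that the nonzero exponents come last. Let $p(3)\leq\cdots\leq p(m-1)$ be the list in
which each $i\in I$ occurs $k_i$ times. It ends with $p(m-1)=m$ and increases by at
most $1$ at each step, so $p(j)\geq j+1$. The Euler class of the corresponding
bundle $E$ is $c_3^{k_3}\cdots c_m^{k_m}$. By Propositions~\ref{prop:zeros} and
\ref{prop:sign}, its integral is
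\[
\sum_{J\in\T(\alpha)}\ \prod_{i\in I}\eps_i\cdot\prod_{j=3}^{m-1}\eps_{p(j)}
=\sum_{J\in\T(\alpha)}\ \prod_{i\in I}\eps_i^{\,k_i+1}.\qedhere
\]
\end{proof}

\section{The recursion formula}\label{se:recursion}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Since $k_m\geq1$, we have $k_1+\cdots+k_{m-2}\leq m-4$, so at least two of these
exponents vanish. Renumbering the first $m-2$ edges, we may assume $k_1=k_2=0$. The
vectors $\alpha^\pm$ are generic, because their signed sums are among those of
$\alpha$. Hence \eqref{eq:main} applies to all three integrals. We split the sum for
$\alpha$ in two, and let $\eta=\pm1$ denote the sign of the last edge of
$\alpha^\pm$.

If $\eps_{m-1}=\eps_m=\eta$, then the last two edges contribute
$\eta(\alpha_{m-1}+\alpha_m)$ to $\ell_J$, and the factor
$\eta^{k_{m-1}+k_m+2}=\eta^{K+1}$ to the product in \eqref{eq:main}. These terms are
exactly the terms of the sum for $\alpha^+$.

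If $\eps_{m-1}=-\eps_m=\sigma\eta$, then they contribute
$\eta|\alpha_{m-1}-\alpha_m|$ to $\ell_J$, and the factor
$$
(\sigma\eta)^{k_{m-1}+1}(-\sigma\eta)^{k_m+1}
=(-1)^{k_m-1}\sigma^{k_{m-1}+k_m}\,\eta^{K+1}
$$
to the product. These terms are the terms of the sum for $\alpha^-$, multiplied by
$(-1)^{k_m-1}\sigma^{k_{m-1}+k_m}$.
\end{proof}

\section{Examples}\label{se:examples}

\begin{Example}
Take $\alpha=(4,3,4,3,4)$, as in \cite[\S7]{AG}. The condition $1<\ell_J<7$ holds for
$(\eps_3,\eps_4,\eps_5)=(1,1,-1)$, $(1,-1,1)$ and $(-1,1,1)$, so our sections have
three zeros. For $c_5^2$ the bundle is $L_5\oplus L_5$, each zero has sign
$\eps_3\eps_4\eps_5=-1$, and $\int c_5^2=-3$. For $c_4c_5$ the bundle is
$L_4\oplus L_5$, the sign is $\eps_3$, and $\int c_4c_5=1$.
\end{Example}

\begin{Example}
Let $m=2a+3$ and $\alpha=(1,\ldots,1)$. A set $J$ is triangular when exactly $a$ of
the $2a+1$ signs $\eps_i$ are negative. If $b:=\sum_i\lfloor k_i/2\rfloor$, then
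$2a-2b$ of the exponents $k_3,\ldots,k_m$ are odd and $2b+1$ are even. So the
intersection number is the coefficient of $t^a$ in $(1-t)^{2b+1}(1+t)^{2a-2b}$. This
is the sum identified in \cite[\S8]{AG} with the value found by Kamiyama and Tezuka.
\end{Example}

\section{The formula of Takakura and Konno}\label{se:other}

Call $R\subset\{1,\ldots,m\}$ \emph{short} if
$\sum_{i\in R}\alpha_i<\sum_{i\notin R}\alpha_i$. The following symmetric formula
\cite{T,Ko} is shown in \cite[\S10]{AG} to be equivalent to
Theorem~\ref{thm:explicit}. We include a brief derivation.

\begin{Theorem}[Takakura, Konno]
If $\alpha$ is generic and $k_1,\ldots,k_m\geq0$ are integers with sum $m-3$, then
$$
\int_{\M(\alpha)}c_1^{k_1}\cdots c_m^{k_m}
=-\frac12\sum_{R\ \mathrm{short}}(-1)^{|R|+\sum_{i\in R}k_i}.
$$
\end{Theorem}

\begin{proof}
By symmetry we may assume $k_1=k_2=0$. Writing $R=\{i\mid\eps_i=-1\}$ with
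$\eps\in\{\pm1\}^m$, the sum over short sets becomes
$$
\sum_{J\subset I}\ \prod_{i\in I}\eps_i^{\,k_i+1}
\sum_{\substack{\eps_1,\eps_2=\pm1\\ \eps_1\alpha_1+\eps_2\alpha_2+\ell_J>0}}
\eps_1\eps_2 .
$$
The inner sum is $-1$ if $\ell_J$ lies between $|\alpha_1-\alpha_2|$ and
$\alpha_1+\alpha_2$, it is $+1$ if $-\ell_J$ does, and it is $0$ otherwise.
Replacing $J$ by $I\setminus J$ changes the sign of $\ell_J$. It also changes the
sign of $\prod_{i\in I}\eps_i^{\,k_i+1}$, which has odd degree $2m-5$. So the total
is $-2$ times the sum in \eqref{eq:main}.
\end{proof}

\end{document}
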